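\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolic SPDEs with distributional vector fields]{Sharp well-posedness and smoothness for hyperbolic stochastic partial differential equations with distributional vector fields}
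\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60H15, 60H50; Secondary 60H07, 60G60}
\keywords{Brownian sheet, SDEs on the plane, regularisation by noise, path-by-path uniqueness}

\begin{document}

\begin{abstract}
We study the hyperbolic equation $\partial_s\partial_tX=b(s,t,X)+\partial_s\partial_tW$, where $W$ is a $d$-dimensional Brownian sheet and $b\in L^q([0,1]^2;C^\alpha)$ with $\alpha<0$. We show that it has a pathwise unique strong solution of finite energy for every such $b$ if and only if $\alpha>-1$ and $\alpha\ge-1+2/q$. Strong well-posedness was previously known for bounded $b$. When $\alpha>-1+2/q$, the energy condition is automatic, and the solution is Malliavin differentiable and of class $C^{1+\eta}$ in the initial value for all $\eta<1+\alpha-2/q$. The proof combines: 1) an It\^o--Tanaka formula applied successively along the two characteristic directions and 2) Young estimates in the plane. We also obtain path-by-path uniqueness for every bounded measurable $b$.
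\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=[0,1]$ and let $W$ be a $d$-dimensional Brownian sheet on $\T^2$. The subject of this paper is the hyperbolic stochastic partial differential equation (HSPDE)
\begin{equation*}
\frac{\partial^2X_{s,t}}{\partial s\partial t}=b(s,t,X_{s,t})+\frac{\partial^2W_{s,t}}{\partial s\partial t},\qquad X_{s,0}=X_{0,t}=x\in\R^d.
\end{equation*}
In integrated form it is the stochastic differential equation (SDE) in the plane
\begin{equation}\label{SDE}
X_{s,t}=x+\int_0^s\int_0^tb(r,u,X_{r,u})\dd u\dd r+W_{s,t},\qquad(s,t)\in\T^2 .
\end{equation}
A rotation turns it into a wave equation in one space variable, and any square $[0,T]^2$ reduces to $\T^2$ by scaling. We ask how singular the vector field $b$ can be if \eqref{SDE} is to have a unique strong solution.

Lipschitz coefficients were treated by Cairoli \cite{Ca72} and Yeh \cite{Ye81}, and nondecreasing drifts in dimension one by Nualart and Tindel \cite{NT97}. Bogso, Dieye, Menoukeu-Pamen and Proske \cite{BDMP} proved that \eqref{SDE} has a unique strong solution when $b$ is bounded and measurable. Their solution is Malliavin differentiable and belongs to $W^{1,2}_{loc}$ as a function of $x$. To our knowledge this is the best available result for the Brownian sheet.

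Path-by-path uniqueness in the sense of Davie \cite{Da07} was obtained in \cite{BDM22} for componentwise nondecreasing $b$, and in \cite{BM23} for differences of such fields. The case of bounded measurable $b$ is stated as open in \cite{BDM23}.

More singular fields have been reached with rougher noises. Bechtold, Harang and Rana \cite{BHR} and Bechtold, Harang and Kern \cite{BHK} allow distributions, provided the regularities of $b$ and of the local time of the noise add up to more than two. For the standard sheet this does not cover bounded measurable $b$. Integrable fields are treated in \cite{BMP} for fractional sheets with $H_1+H_2<1/(2d+2)$. See also \cite{BOS} for monotone fields and a sum of two fractional sheets.

For SDEs driven by Brownian motion, the theorem of Zvonkin \cite{Zv74} and Veretennikov \cite{Ve80} on bounded drifts was extended to $L^q(L^p)$ with $2/q+d/p<1$ by Krylov and R\"ockner \cite{KR05}. Critical exponents were treated, with uniqueness in a restricted class, by R\"ockner and Zhao \cite{RZ}. In the H\"older scale it cannot be improved: Hess-Childs and Rowan \cite{HR26} showed that in dimension two pathwise uniqueness fails in $L^\infty(C^\alpha)$ for every $\alpha<0$.

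Our first aim is to show that the Brownian sheet regularises by one more derivative, in every dimension, and by no more. For $\alpha<0$, equation \eqref{SDE} is strongly well posed for all $b\in L^q(\T^2;C^\alpha)$, in the class of finite energy solutions, exactly when
\begin{equation}\label{range}
\alpha>-1\qquad\text{and}\qquad\alpha\ge-1+\frac2q .
\end{equation}
This includes the scaling-critical line $\alpha=-1+2/q$, $q<\infty$, and the Krylov--R\"ockner class. Our second aim is to determine the smoothness of the solution, and our third is to prove Davie's theorem for the sheet.

The method differs from that of \cite{BDMP}, which rests on Girsanov's theorem for the sheet and on a compactness criterion. On each horizontal or vertical line, a solution is a Brownian motion plus a process of finite variation. The It\^o--Tanaka trick of \cite{Zv74,Ve80,FGP} therefore gains one derivative along a line. The main new point is that the trick can be applied again, in the other direction, to the terms produced by the first application. This gains two derivatives along the solution itself (Proposition \ref{key}).

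The difference of two solutions is then handled as a linear Young equation, as L\^e \cite{Le20} and Galeati and Gerencs\'er \cite{GG25} do in one parameter. Our deterministic lemmas are variants of the planar Young estimates of \cite{To02,QT07,BHR}. For path-by-path uniqueness we compare an arbitrary solution with the strong one, following Catellier and Gubinelli \cite{CG16}, and we pass to measurable fields as in \cite{Da07}. Like those of Tsirelson \cite{Ts75} and \cite{HR26}, our example of nonuniqueness uses infinitely many scales accumulating at the initial time. Negative moments of the distance between two solutions, which we use to analyse it, go back to \cite{BS88}.

Section \ref{sec:def} contains the definitions and the main results. The basic estimates are stated in Section \ref{sec:basic} and used in Section \ref{sec:main} to prove the main results. They are proved in Section \ref{sec:prelim}. Appendix \ref{app} contains two deterministic lemmas.

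\section{Definitions and main results}\label{sec:def}

\subsection{Solutions to SDEs in the plane}
For $z=(s,t)$ let $R_z=[0,s]\times[0,t]$. For a function $F$ on $\T^2$, we write $F(R)$ for its rectangular increment over $R=I\times J$, and $F(I,t)$, $F(s,J)$ for its increments in one variable. We set
\[
\I(f,X)_z=\int_{R_z}f(\zeta,X_\zeta)\dd\zeta .
\]

Let $P_r=e^{r\Delta/2}$. For $\beta<0$, $C^\beta=B^\beta_{\infty,\infty}(\R^d)$ is the space of tempered distributions with
\[
\|f\|_{C^\beta}=\sup_{0<r\le1}r^{-\beta/2}\|P_rf\|_\infty<\infty .
\]
We write $b\in L^q(\T^2;C^\alpha)$ if $(z,y)\mapsto P_rb(z,y)$ is Borel for each $r>0$ and $z\mapsto\|b(z)\|_{C^\alpha}$ is in $L^q$. We put $b^n=P_{4^{-n}}b$. This field is Lipschitz in $y$ with an integrable constant, so \eqref{SDE} with drift $b^n$ has a unique classical solution $X^{n,x}$.

\begin{defi}
Let $(\F_z)_{z\in\T^2}$ be a family of complete $\sigma$-algebras, increasing for the coordinatewise order $\preceq$. An adapted Brownian sheet $W$ is an $(\F_z)$-Brownian sheet if, for all $(s,t)$, its increments over rectangles in $[s,1]\times[t,1]$ are jointly independent of $\F_{s,1}\vee\F_{1,t}$.
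\end{defi}

In particular, the processes $W_{\cdot,t}$ are $(\F_{s,1})_s$-Brownian motions with covariations $(t\wedge t')\dd s$, and symmetrically in the other direction.

For a continuous function $\theta$ vanishing on the axes, define
\begin{align*}
\var\theta&=\sup_t\var_\T\theta(\cdot,t)+\sup_s\var_\T\theta(s,\cdot),\\
\cE(\theta)&=\sup_{s,t>0}\frac1t\int_{s/2}^s|\partial_s\theta(r,t)|^2\dd r+\sup_{s,t>0}\frac1s\int_{t/2}^t|\partial_t\theta(s,u)|^2\dd u .
\end{align*}
Here $\var_I$ is the total variation on $I$, and $\cE(\theta)=\infty$ unless $\theta$ is absolutely continuous on all horizontal and vertical lines. The energy $\cE$ is invariant under the scaling of the sheet. It is lower semicontinuous for uniform convergence, and $\var\theta\le C\cE(\theta)^{1/2}$.

As in \cite{BC01,ABLM}, the drift term is defined by approximation.

\begin{defi}\label{def:sol}
Let $W$ be an $(\F_z)$-Brownian sheet. A continuous adapted process $X=x+W+\theta$ is a solution to \eqref{SDE} if
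\begin{enumerate}
\item $\var\theta<\infty$ a.s.;
\item for each $z$, $\I(P_rb,X)_z\to\theta_z$ in probability as $r\downarrow0$.
\end{enumerate}
It has finite energy if $\cE(\theta)<\infty$ a.s. It is strong if it is adapted to the completed filtration of $W$.
\end{defi}

\subsection{Main results}

\begin{theorem}\label{thm:wp}
Let $\alpha<0$ and $q$ satisfy \eqref{range}, let $b\in L^q(\T^2;C^\alpha)$ and $x\in\R^d$. Then $X^{n,x}$ converges in probability, uniformly on $\T^2$, to a strong solution $X^x$ of finite energy. Every finite energy solution driven by $W$ is a.s. equal to $X^x$. If $\alpha>-1+2/q$, then every solution driven by $W$ is a.s. equal to $X^x$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $-1+2/q<\alpha<0$ and $b\in L^q(\T^2;C^\alpha)$. Then $X^x_z$ belongs to the Malliavin space $\mathbb D^{1,m}$ for all $x$, $z$ and $m<\infty$. Moreover, there is a version of $(X^x)$ such that a.s.
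\[
(x\mapsto X^x)\in C^{1+\eta}_{loc}\big(\R^d;C(\T^2;\R^d)\big)\qquad\text{for all }0<\eta<1+\alpha-\frac2q .
\]
On every ball, the $C^{1+\eta}$ norm has moments of all orders.
\end{theorem}

For functions, Definition \ref{def:sol} imposes no restriction on the solution.

\begin{corollary}\label{cor:KR}
Let $b\in L^q(\T^2;L^p(\R^d))$ with $p,q\le\infty$ and $2/q+d/p<1$. A continuous adapted process $X$ is a solution if and only if a.s. $\int_{\T^2}|b(z,X_z)|\dd z<\infty$ and \eqref{SDE} holds with a Lebesgue integral. Hence there is a pathwise unique strong solution in the usual sense. It is Malliavin differentiable, and locally $C^{1+\eta}$ in $x$ for all $\eta<1-2/q-d/p$.
\end{corollary}

The case $p=q=\infty$ contains the main theorem of \cite{BDMP}, with $W^{1,2}_{loc}$ improved to $C^{1+\eta}_{loc}$ for all $\eta<1$. In this case we can also drop adaptedness.

\begin{theorem}\label{thm:pbp}
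Let $b$ be bounded and Borel. For almost every path of $W$ the following holds: for every $x\in\R^d$, equation \eqref{SDE} has exactly one solution in $C(\T^2;\R^d)$.
\end{theorem}

The last result shows that the exponents are optimal.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $d\ge1$ there is a field $b$, smooth in the space variable, with $\int_{\T^2}\|b(z)\|_\infty\dd z<\infty$, such that:
\begin{itemize}
\item $b\in L^\infty(\T^2;C^{-1})$, and $b\in L^q(\T^2;C^\alpha)$ whenever $\alpha<0$ and $\alpha<-1+2/q$;
\item for $x=0$ there are two finite energy solutions $X,Y$, with the same filtration and the same sheet, such that $X_{1,1}\neq Y_{1,1}$ a.s.
\end{itemize}
\item Let $d\ge2$. For every $\alpha\in(-1,0)$ there is a time-independent $b\in C^\alpha$ such that, with positive probability, $x\mapsto X^x_{1,1}$ is not in $C^{2+\alpha}_{loc}$. There is a time-independent bounded continuous $b$ such that, with positive probability, this map is not in $W^{2,1}_{loc}$.
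\end{enumerate}
\end{theorem}

\begin{remark}
By Theorems \ref{thm:wp} and \ref{thm:sharp}(1), condition \eqref{range} is necessary and sufficient for every $\alpha<0$ and $q\in[1,\infty]$. By Theorem \ref{thm:sharp}(2), the $W^{2,2}_{loc}$ regularity for all bounded $b$ announced in \cite[Section 2.3]{BDMP} cannot hold when $d\ge2$.

The field in Theorem \ref{thm:sharp}(1) depends on $(s,t)$, and we do not settle the time-independent case with $\alpha\le-1$. We make no claim about differentiability on the critical line, or about path-by-path uniqueness for unbounded fields.
\end{remark}

The proofs of Theorems \ref{thm:wp} and \ref{thm:smooth} have three steps.

\textbf{Step 1:} The It\^o--Tanaka formula bounds $\partial_s\theta$ in terms of $\partial_t\theta$, and conversely. A Gronwall argument closes these bounds (Proposition \ref{apriori}).

\textbf{Step 2:} Applying the formula in both directions, we bound $\int_Rf(z,X_z)\dd z$ by a $C^\beta$ norm of $f$, for any $\beta>-2$ (Proposition \ref{key}). Since $\alpha-1>-2$, this applies to $f=\nabla b^n$ uniformly in $n$.

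\textbf{Step 3:} Differences and derivatives of solutions satisfy linear equations $\partial_s\partial_tv=Vv+\partial_s\partial_t\varphi$. Step 2 controls $V$ well enough to estimate $v$ pathwise.

\section{Basic estimates and preliminary results}\label{sec:basic}

\subsection{Notation}
Fix $\alpha\in(-1,0)$ and $q\in(2,\infty)$ with
\[
\kappa:=\frac{1+\alpha}2-\frac1q\ge0 .
\]
The case $q=\infty$ of the main results follows by taking $q$ large. Let
\[
\rho(z)=1+\|b(z)\|_{C^\alpha},\qquad\rho_1(s)=\|\rho(s,\cdot)\|_{L^q},\qquad\rho_2(t)=\|\rho(\cdot,t)\|_{L^q}.
\]
After setting $b=0$ on a null set of $z$, these functions are finite everywhere. We put $|f|_\beta=\sup_z\|f(z)\|_{C^\beta}/\rho(z)$, so that $|b|_\alpha\le1$ and $|b^n|_\alpha\le1$.

A Borel field $f(z,y)$ is \emph{regular} if it is smooth in $y$ and $|\nabla^kf(z,y)|\le C_k\rho(z)$ for all $k\ge0$. The fields $b^n$ are regular. For a regular drift, the classical solution is a solution in the sense of Definition \ref{def:sol}. It has finite energy, because $|\partial_s\theta|\le Ct^{1-1/q}\rho_1(s)$ and symmetrically.

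We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, where $m\ge2$. Constants in $\lesssim$ depend on $d$, the exponents, an upper bound for $\|\rho\|_{L^q}$, and the constant $\Lambda$ below. They depend on $m$ only when we write $\lesssim_m$.

We use the standard heat kernel bounds, valid for $\beta,\beta'<0$ and $r\le1$:
\begin{equation}\label{heat}
\begin{aligned}
\|\nabla^kP_rf\|_\infty&\lesssim r^{(\beta-k)/2}\|f\|_{C^\beta},\\
\|\nabla^kP_rf\|_{C^{\beta'}}&\lesssim r^{(\beta-k-\beta')/2}\|f\|_{C^\beta}&&(\beta'\ge\beta-k),\\
\|f-P_rf\|_{C^{\beta-\eta}}&\lesssim r^{\eta/2}\|f\|_{C^\beta}&&(0\le\eta\le2).
\end{aligned}
\end{equation}

An interval $[s_0,s_1]\subset(0,1]$ is \emph{short} if $s_1\le2s_0$. Any interval $I\subset\T$ splits into the short pieces $I_i=I\cap[2^{-i-1},2^{-i}]$, and $\sum_i|I_i|^c\le C_c|I|^c$ for $c>0$. Since $\kappa\ge0$, H\"older's inequality gives
\begin{equation}\label{holder}
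\begin{aligned}
|I|^{(1+\alpha)/2}\|\psi\|_{L^2(I)}&\le|I|^{1/2}\|\psi\|_{L^q(I)}&&\text{for all }I,\\
\|s^{\alpha/2}\psi(s)\|_{L^2(I)}&\lesssim\|\psi\|_{L^q(I)}&&\text{for short }I.
\end{aligned}
\end{equation}
Finally, $\cD_k(I)$ is the partition of $I$ into $2^k$ equal intervals, and $\cD_{kl}(I\times J)$ is the product of $\cD_k(I)$ and $\cD_l(J)$.

\subsection{Estimates along a line}
The statements of this subsection also hold with $s$ and $t$ exchanged.

\begin{lemma}\label{line}
Let $X=x+W+\theta$ be continuous and adapted. Let $t>0$ and assume that $\theta(\cdot,t)$ has finite variation. Let $g(s,y)$ be Borel and smooth in $y$, with $g$ and each of its $y$-derivatives bounded by integrable functions of $s$. Let $\beta\in(-1,0)$ and $\psi(s)=\|g(s)\|_{C^\beta}$. For every interval $I$ there is a random variable $Z$, with $\|Z\|_m\le\sqrt m$ for all $m$, such that
\begin{equation}\label{lineE}
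\Big|\int_Ig(s,X_{s,t})\dd s\Big|\lesssim t^{\beta/2}|I|^{\frac{1+\beta}2}\|\psi\|_{L^2(I)}\Big(Z+\Big(\frac1t\int_I|\partial_s\theta(s,t)|^2\dd s\Big)^{1/2}\Big)
\end{equation}
if $\theta(\cdot,t)$ is absolutely continuous, and
\begin{equation}\label{lineV}
\Big|\int_Ig(s,X_{s,t})\dd s\Big|\lesssim t^{\frac{\beta-1}2}|I|^{\frac{1+\beta}2-\frac1q}\|\psi\|_{L^q(I)}\big(Z\sqrt{t|I|}+\var_I\theta(\cdot,t)\big)
\end{equation}
if $\beta>-1+2/q$.
\end{lemma}

\begin{defi}
A continuous adapted process $X=x+W+\theta$, with $\theta=0$ on the axes, is admissible with constant $\Lambda$ if there are jointly measurable fields $A,B$ with $A(s,0)=B(0,t)=0$ such that:
\begin{enumerate}
\item for each $t$, a.s. $\theta(\cdot,t)=\int_0^\cdot A(r,t)\dd r$, and for each $s$, a.s. $\theta(s,\cdot)=\int_0^\cdot B(s,u)\dd u$;
\item for all $m\ge2$, all $s,t>0$ and all intervals $I,J$,
\begin{equation}\label{adm}
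\begin{aligned}
\|A(s,J)\|_m&\le\Lambda\sqrt m\,s^{\alpha/2}|J|^{(1+\alpha)/2}\|\rho(s,\cdot)\|_{L^2(J)},\\
\|B(I,t)\|_m&\le\Lambda\sqrt m\,t^{\alpha/2}|I|^{(1+\alpha)/2}\|\rho(\cdot,t)\|_{L^2(I)}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{defi}

For fixed $\Lambda$, this class is convex and invariant under the addition of constants. By \eqref{holder}, an admissible process satisfies
\begin{equation}\label{size}
\|A(s,t)\|_m\lesssim\sqrt m\,s^{\alpha/2}t^{1/2}\rho_1(s),\qquad\|B(s,t)\|_m\lesssim\sqrt m\,t^{\alpha/2}s^{1/2}\rho_2(t).
\end{equation}
By \eqref{size}, \eqref{holder} and Minkowski's inequality, the last factor in \eqref{lineE} has $L^m$ norm $\lesssim\sqrt m$ when $I$ is short. Summing over short pieces, we get for every interval $I$
\begin{equation}\label{lineA}
\Big\|\int_Ig(s,X_{s,t})\dd s\Big\|_m\lesssim\sqrt m\,t^{\beta/2}|I|^{(1+\beta)/2}\|\psi\|_{L^2(I)} .
\end{equation}

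\begin{prop}\label{apriori}
Let $X$ solve \eqref{SDE} with a drift $c$ such that $|c|_\alpha\le1$. Assume that $X$ has finite energy, or that $\kappa>0$. Then $X$ is admissible, with a constant independent of $c$, $x$ and $X$. If $c$ is regular, then also $\E[\cE(\theta)^{q/2}]\lesssim1$.
\end{prop}

\subsection{Estimates on rectangles}
The following bound is the central estimate of the paper.

\begin{prop}\label{key}
Let $X$ be admissible, $f$ regular and $\beta\in(-2,0)$. Let $R=[s_0,s_1]\times[t_0,t_1]$ be a product of short intervals. Then
\[
\Big\|\int_Rf(z,X_z)\dd z\Big\|_m\lesssim m\,|f|_\beta\,(s_0t_0)^{\beta/4}\,|R|^{1/2+\beta/4}\,\|\rho\|_{L^2(R)} .
\]
\end{prop}

When $\kappa>0$, it becomes a H\"older estimate after a change of time. Fix $\ve\in(0,\kappa/2)$ and put
\begin{equation}\label{exps}
\gamma=\frac{1+\ve}2,\qquad\eta=2\kappa-4\ve\in(0,1),\qquad\beta_0=\alpha-1-\eta=-2+\frac2q+4\ve .
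\end{equation}
Let $\sigma=\frac12+\ve-\frac1{2q}$. For $i=1,2$, let $\omega_i(s)$ be the function $s+s^{2\ve/\sigma}+\int_0^s\rho_i^q$, normalised so that $\omega_i(1)=1$. For $R=I\times J$, let $\la I\ra$ and $\la J\ra$ be the increments of $\omega_1$ over $I$ and of $\omega_2$ over $J$, and let $\la R\ra=\la I\ra\la J\ra$. Note that $|I|\lesssim\la I\ra$ and $|J|\lesssim\la J\ra$.

Let $\cH$ be the space of continuous functions on $\T^2$ that are constant on the axes and satisfy
\[
\|v\|_\cH=|v(0,0)|+[v]<\infty,\qquad\text{where }[v]=\sup_R\frac{|v(R)|}{\la R\ra^\gamma}.
\]
We have $\int_R\rho\lesssim\la R\ra^{1-1/(2q)}$ and $\gamma<3/4$. Hence $z\mapsto\int_{R_z}h$ belongs to $\cH$ whenever $|h|\le C\rho$.

\begin{corollary}\label{keyH}
Let $\kappa>0$, let $X,X'$ be admissible and let $f$ be regular. Then
\begin{align}
\|\I(f,X)\|_{L^m(\Omega;\cH)}&\lesssim m\,|f|_{\beta_0},\label{H1}\\
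\|\I(f,X)-\I(f,X')\|_{L^m(\Omega;\cH)}&\lesssim_m|f|_{\alpha-1}\,\|X-X'\|^\eta_{L^{2m}(\Omega;\cH)}.\label{H2}
\end{align}
\end{corollary}

The results of this section are proved in Section \ref{sec:prelim}.

\section{Proof of the main results}\label{sec:main}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $\nu=(1+\alpha)/8$. For a rectangle $Q$ set
\begin{equation}\label{NQ}
N_Q(F)=\sup_{k,l\ge0}2^{\nu(k+l)}\Big(\sum_{R\in\cD_{kl}(Q)}|F(R)|^2\Big)^{1/2}.
\end{equation}
Let $\Pi_{ij}=[2^{-i-1},2^{-i}]\times[2^{-j-1},2^{-j}]$ and $a_{ij}=\|\rho\|_{L^q(\Pi_{ij})}$, so that $\sum a_{ij}^q<\infty$.

Let $Y$ be admissible, $f$ regular and $\beta\in\{\alpha-1,\alpha-\frac12\}$. By Proposition \ref{key} and Minkowski's inequality, the square root in \eqref{NQ} for $F=\I(f,Y)$ and $Q=\Pi_{ij}$ has $L^q(\Omega)$ norm
\[
\lesssim|f|_\beta\,2^{-2\nu(k+l)}|\Pi_{ij}|^{(1+\beta)/2}\|\rho\|_{L^2(\Pi_{ij})}.
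\]
Since $\kappa\ge0$, we have $|\Pi_{ij}|^{\alpha/2}\|\rho\|_{L^2(\Pi_{ij})}\le a_{ij}$. Bounding the supremum by the sum gives
\begin{equation}\label{box}
\|N_{\Pi_{ij}}(\I(f,Y))\|_q\lesssim|f|_\beta\,2^{-(i+j)(1+\beta-\alpha)/2}a_{ij}.
\end{equation}

\textbf{Step 1: Stability.} Write $X^n=X^{n,x}$. Let $X=x+W+\theta$ be a solution with drift $c\in\{b\}\cup\{b^k:k\ge n\}$ to which Proposition \ref{apriori} applies. Then $v=X-X^n$ satisfies
\begin{equation}\label{lin}
v_z=\varphi_z+\int_{R_z}Vv,\qquad V(z)=\int_0^1\nabla b^n\big(z,\tau X_z+(1-\tau)X^n_z\big)\dd\tau ,
\end{equation}
where $\varphi=\theta-\I(b^n,X)=\lim_{r\downarrow0}\I(P_rc-b^n,X)$. The convex combinations in $V$ are admissible, and $|\nabla b^n|_{\alpha-1}\lesssim1$. Hence $F_z=\int_{R_z}V$ satisfies $\|N_{\Pi_{ij}}(F)\|_q\lesssim a_{ij}$.

Fix $\ell\ge0$. Cut each interval $[2^{-i-1},2^{-i}]$ with $i<\ell$ into $2^\ell$ equal parts, and leave the others whole. A box $Q$ of the resulting product grid is of one of two kinds. Either $Q=\Pi_{ij}$ with $i,j\ge\ell$, or $Q\in\cD_{kl}(\Pi_{ij})$ for some $i,j$ and $k+l\ge\ell$. In the second case $N_Q(F)\le2^{-\nu\ell}N_{\Pi_{ij}}(F)$. Therefore
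\[
\E\Big[\sup_QN_Q(F)^q\Big]\lesssim2^{-\nu\ell q}\sum_{i,j}a_{ij}^q+\sum_{i,j\ge\ell}a_{ij}^q=:\delta_\ell ,
\]
and $\delta_\ell\to0$ as $\ell\to\infty$.

Let $\|\cdot\|_*$ be the norm of Lemma \ref{youngL2} for this grid. It is at most $C_\ell\sum_{i,j}2^{(i+j)/8}N_{\Pi_{ij}}$. So \eqref{box} with $\beta=\alpha-\frac12$ gives
\begin{equation}\label{star}
\E\|\I(f,Y)\|_*\le C_\ell\,|f|_{\alpha-1/2}.
\end{equation}
By \eqref{heat}, $|P_rc-b^n|_{\alpha-1/2}\lesssim2^{-n/2}$ for $r\le4^{-n}$. By \eqref{star} and Fatou's lemma, $\E\|\varphi\|_*\le C_\ell2^{-n/2}$, and in the same way $\|v\|_*<\infty$ a.s. Lemma \ref{youngL2} applies on the event $\{\sup_QN_Q(F)\le\delta_0\}$. Hence, for all $\lambda>0$,
\begin{equation}\label{stab}
\Pb\Big(\sup_z|X_z-X^n_z|>\lambda\Big)\le C\delta_\ell+C_\ell\,2^{-n/2}/\lambda .
\end{equation}

\textbf{Step 2: Conclusion.} Take $X=X^k$ in \eqref{stab}, and let first $n$ and then $\ell$ tend to infinity. This shows that $(X^n)$ is Cauchy in probability in $C(\T^2;\R^d)$. The limit $X^x=x+W+\theta$ is adapted to $W$. It has finite energy by Proposition \ref{apriori} and Fatou's lemma.

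By \eqref{star} and the bound $\sup|\cdot|\lesssim\|\cdot\|_*$ of Lemma \ref{youngL2},
\[
\E\,|\I(P_rb,X^n)_z-\I(b^n,X^n)_z|\lesssim r^{1/4}+2^{-n/2}.
\]
Letting $n\to\infty$ gives $\E|\I(P_rb,X^x)_z-\theta_z|\lesssim r^{1/4}$. So $X^x$ is a solution. Finally, \eqref{stab} with $c=b$ shows that every solution covered by Proposition \ref{apriori} equals $\lim X^n=X^x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KR}]
We may assume $q<\infty$. Choose $\alpha\in(-1+2/q,0)$ with $\alpha\le-d/p$, so that $\|f\|_{C^\alpha}\lesssim\|f\|_{L^p}$. Let $X=x+W+\theta$ be continuous and adapted with $\var\theta<\infty$. Consider the finite measure
\[
\mu_L(f)=\E\Big[1_{\{\var\theta\le L\}}\int_{\T^2}f(z,X_z)\dd z\Big].
\]

Suppose first that $p<\infty$. The function $t^{(\alpha-1)/2}$ lies in $L^{q'}(\T)$. Integrating \eqref{lineV} in $t$ therefore gives $|\mu_L(f)|\le C_L\|f\|_{L^q(L^p)}$ for $f\in C_c^\infty$. So $\mu_L$ has a density in $L^{q'}(L^{p'})$, and $\mu_L(|b-P_rb|)\to0$.

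If $p=\infty$, the same argument with a large finite exponent shows that $\mu_L$ is absolutely continuous. Then $\mu_L(|b-P_rb|)\to0$ by dominated convergence.

In both cases $b(z,X_z)$ is a.s. integrable and $\I(P_rb,X)\to\I(b,X)$ in probability. A solution in the Lebesgue sense has $\var\theta\le2\int_{\T^2}|b(z,X_z)|\dd z<\infty$. So the two notions agree, and the remaining assertions follow from Theorems \ref{thm:wp} and \ref{thm:smooth}.
\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Use the exponents \eqref{exps}. Let $V$ be an average of fields $\nabla b^n(z,Y_z)$ with $Y$ admissible, and let $K=[\int_{R_\cdot}V]$. By \eqref{H1}, $\|K\|_m\lesssim m$ for all $m$. Since $2\gamma>1$, the variable $\exp(CK^{1/(2\gamma)})$ has moments of all orders, bounded uniformly in $n$. Lemma \ref{youngH} then shows that any $\cH$-valued solution of $v=\varphi+\int_{R_\cdot}Vv$ satisfies
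\begin{equation}\label{linm}
\|v\|_{L^m(\Omega;\cH)}\lesssim_m\|\varphi\|_{L^{2m}(\Omega;\cH)}.
\end{equation}

Let $k\ge n$. The difference $X^{k,x}-X^{n,y}$ solves an equation of the form \eqref{lin} with $\varphi=x-y+\I(b^k-b^n,X^{k,x})$. Since $|b^k-b^n|_{\beta_0}\lesssim2^{-n}$, we get
\begin{equation}\label{lip}
\|X^{k,x}-X^{n,y}\|_{L^m(\Omega;\cH)}\lesssim_m|x-y|+2^{-n}1_{k\ne n}.
\end{equation}

The Jacobian $Y^{n,x}=\nabla_xX^{n,x}$ solves $Y^{n,x}=\mathrm{Id}+\int_{R_\cdot}\nabla b^n(X^{n,x})Y^{n,x}$. By \eqref{linm} it is bounded in every $L^m(\Omega;\cH)$. The difference $Y^{k,x}-Y^{n,y}$ solves the linear equation with $V=\nabla b^n(X^{n,y})$ and
\[
\varphi=\int_{R_\cdot}\big(\nabla b^k(X^{k,x})-\nabla b^n(X^{n,y})\big)Y^{k,x}.
\]
By Lemma \ref{youngH}(1),
\[
\|\varphi\|_\cH\lesssim\|\I(\nabla b^k,X^{k,x})-\I(\nabla b^n,X^{n,y})\|_\cH\,\|Y^{k,x}\|_\cH .
\]
We have $|\nabla b^k-\nabla b^n|_{\beta_0}\lesssim2^{-n\eta}$. So \eqref{H1}, \eqref{H2}, \eqref{lip} and \eqref{linm} yield
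\[
\|Y^{k,x}-Y^{n,y}\|_{L^m(\Omega;\cH)}\lesssim_m|x-y|^\eta+2^{-n\eta}1_{k\neq n}.
\]

Put $\Delta^n=Y^{n+1,\cdot}-Y^{n,\cdot}$. In $L^m(\Omega;\cH)$, the norm of $\Delta^n(x)$ is $\lesssim_m2^{-n\eta}$, and that of $\Delta^n(x)-\Delta^n(y)$ is $\lesssim_m\min(|x-y|,2^{-n})^\eta$. Let $\eta'<\eta$ and let $\mathbb B$ be a ball. By Kolmogorov's criterion, the norms of $\Delta^n$ in $L^m(\Omega;C^{\eta'}(\mathbb B;C(\T^2)))$ decay geometrically. Together with \eqref{lip}, this shows that $X^{n,\cdot}$ converges in $C^{1+\eta'}(\mathbb B;C(\T^2))$, a.s. and in every $L^m$. The limit is a version of $(X^x)$. Since $\ve$ is arbitrary, $\eta'$ can be any number below $2\kappa=1+\alpha-2/q$.

It remains to treat the Malliavin derivative. The map $W\mapsto X^{n,x}$ is continuously differentiable on $C(\T^2;\R^d)$ with bounded derivative. Thus $X^{n,x}_z\in\mathbb D^{1,m}$ and $D_\zeta X^{n,x}_z=1_{\zeta\preceq z}\,v^\zeta_z$, where
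\[
v^\zeta_z=\mathrm{Id}+\int_{R_z}1_{\zeta\preceq\xi}\,\nabla b^n(\xi,X^{n,x}_\xi)\,v^\zeta_\xi\dd\xi .
\]
The intersection of a rectangle with a quadrant is a rectangle, so the indicator does not increase $K$. By Lemma \ref{youngH}, $\sup_{\zeta,z}|v^\zeta_z|$ is bounded in every $L^m$, uniformly in $n$. A sequence that is bounded in $\mathbb D^{1,m}$ and converges in $L^m$ has its limit in $\mathbb D^{1,m}$ \cite[Lemma 1.5.3]{Nu06}. This completes the proof.
\end{proof}

\subsection{Path-by-path uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:pbp}]
Choose $\alpha$ close to $0$, $q$ large and $\ve$ small, so that $\eta>1/2$ in \eqref{exps}. Constants may now depend on $\|b\|_\infty$. For an integer $M$, let $\mathcal L_M$ be the set of functions $x+\int_{R_\cdot}h$ with $|x|\le M$ and $|h|\le\|b\|_\infty$. It is compact in $C(\T^2;\R^d)$. Its elements are uniformly bounded in $\cH$ and uniformly Lipschitz with respect to $\omega_1,\omega_2$.

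\textbf{Step 1: Approximation of $b$, uniformly over paths.} For $f\ge0$ put
\[
S_M(f)=\sup_{v\in\mathcal L_M}\int_{\T^2}f(z,W_z+v_z)\dd z .
\]
Let $f\in C_c^\infty$ be nonzero. In this step we apply Corollary \ref{keyH} with the weight $\rho=1+\|f(z)\|_{C^\alpha}/\|f\|_{L^q(C^\alpha)}$. Its $L^q$ norm is at most $2$, so the constants do not depend on $f$.

The processes $y+W$ are admissible. By Corollary \ref{keyH} and Kolmogorov's criterion, the norm of $y\mapsto\I(\nabla f,y+W)$ in $C^{1/2}(\mathbb B;\cH)$ has expectation at most $C_{\mathbb B}\|f\|_{L^q(C^\alpha)}$. Apply Lemma \ref{youngH}(1) to $G(z,y)=f(z,W_z+y)-f(z,W_z)$, and \eqref{H1} to $\I(f,W)$. With $p=\max(q,d/|\alpha|)$, we obtain
\begin{equation}\label{SM}
\E\,S_M(f)\le C_M\|f\|_{L^q(C^\alpha)}\le C'_M\|f\|_{L^p(\T^2\times\R^d)} .
\end{equation}
By monotone convergence, the inequality between the outer terms extends to all lower semicontinuous $f\ge0$.

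We have $b^n\to b$ in $L^p_{loc}$. By the Vitali--Carath\'eodory theorem, there are indices $n_j\to\infty$ and lower semicontinuous functions $f_j\ge|b^{n_j}-b|\,1_{|y|\le j}$ with $\|f_j\|_{L^p}\le2^{-j}$. By \eqref{SM}, $\sum_jS_M(f_j)<\infty$ a.s. Since $W+\mathcal L_M$ is bounded, a.s., for all $M$,
\begin{equation}\label{ej}
e_j:=S_M(|b^{n_j}-b|)\longrightarrow0 .
\end{equation}

\textbf{Step 2: Existence for all $x$.} By the proof of Theorem \ref{thm:smooth}, a.s. $X^{n,x}\to X^x$ uniformly for every $x$. If $|x|\le M$, then $X^{n,x}-W$ and $X^x-W$ lie in $\mathcal L_M$. By \eqref{ej}, $v\mapsto\I(b,W+v)$ is a uniform limit of continuous maps on $\mathcal L_M$. So we can pass to the limit in the equation for $X^{n_j,x}$, and $X^x$ solves \eqref{SDE} for every $x$.

\textbf{Step 3: Uniqueness.} The processes $X^x+y$ are admissible. By \eqref{lip} and Fatou's lemma, $\|X^x-X^{x'}\|_{L^m(\Omega;\cH)}\lesssim_m|x-x'|$. Let $K_{n,M}$ be the $C^{1/2}$ norm of the $\cH$-valued map
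\[
(x,y)\mapsto\I(\nabla b^n,X^x+y),\qquad|x|\le M,\quad|y|\le2\|b\|_\infty .
\]
Corollary \ref{keyH} and Kolmogorov's criterion give $\sup_n\E K_{n,M}<\infty$. Hence a.s. $\liminf_jK_{n_j,M}<\infty$ for all $M$.

Fix a path of $W$ with these properties, and let $Y$ be any continuous solution with $|x|\le M$. Then $v=Y-X^x$ belongs to $\cH$, is Lipschitz, and is bounded by $2\|b\|_\infty$. It solves
\[
v_z=\varphi^j_z+\int_{R_z}\big(b^{n_j}(\zeta,X^x_\zeta+v_\zeta)-b^{n_j}(\zeta,X^x_\zeta)\big)\dd\zeta ,
\]
where $\varphi^j=\I(b-b^{n_j},Y)-\I(b-b^{n_j},X^x)$. We have $|\varphi^j(R)|\le\min(2e_j,4\|b\|_\infty|R|)$, so $\|\varphi^j\|_\cH\lesssim e_j^{1-\gamma}\to0$. Lemma \ref{youngH}(2), applied along a subsequence on which $K_{n_j,M}$ is bounded, gives $v=0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
It suffices to treat $d=1$, since the field can act on the first coordinate only.

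\textbf{Step 1: The field.} We will choose $\delta\in(0,1]$, $M\ge1$ and an integer $N\ge2M$. Let $S$ be the union of the $N$ open squares of side $\delta/N$ along the antidiagonal of $[1,1+\delta]^2$. Then $|S\cap R_z|\le|S|/N$ for $z\in S$. With $\ell_n=4^{-n}$, put
\[
b(z,y)=\frac M{|S|}\sum_{n\ge1}1_{\ell_nS}(z)\,\frac1{\ell_n}\sin\frac y{\ell_n}.
\]
Then $\int\|b(z)\|_\infty\dd z=M\sum\ell_n<\infty$. On $\ell_nS$ we have $\|b(z)\|_{C^\alpha}\le C\ell_n^{-1-\alpha}$. So $b\in L^\infty(C^{-1})$, and $b\in L^q(C^\alpha)$ when $\alpha<-1+2/q$.

Any continuous adapted solution of the integral equation is a solution in the sense of Definition \ref{def:sol}. It has finite energy, because $|\partial_s\theta(s,t)|\le C\sum_n1_{\{\ell_n\le s\le2\ell_n,\ t\ge\ell_n\}}$ and symmetrically.

\textbf{Step 2: One block.} Let $w$ be a continuous function on $[1,1+\delta]^2$. For $y\in\R$, define $u^y$ on $S$ and $F(y)$ by
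\[
u^y(z)=y+w(z)+\frac M{|S|}\int_{S\cap R_z}\sin u^y,\qquad F(y)=y+\frac M{|S|}\int_S\sin u^y .
\]
Differentiating the first equation shows that $u^y-y-w$ and its first three $y$-derivatives are $O(M/N)$, with absolute constants. Therefore
\[
F(y)=y+M\,\mathrm{Im}(e^{iy}\bar w)+e(y),\qquad\bar w=\frac1{|S|}\int_Se^{iw},
\]
where $e$ is $2\pi$-periodic with $C^3$ norm $O(M^2/N)$. Given $M$, we choose $N$ so that $|e^{(k)}|\le1/10$ for $k\le3$.

For $D\ne0$, it follows that
\[
h_D(y):=\frac{F(y+D)-F(y)}D=1+a\cos(y+\phi)+e_D(y),\qquad a=M|\bar w|\,\Big|\frac{\sin(D/2)}{D/2}\Big| ,
\]
for some phase $\phi$, with $|e_D^{(k)}|\le1/10$ for $k\le2$. We claim that
\begin{equation}\label{sub}
\int_0^{2\pi}|h_D(y)|^{-1/4}\dd y\le C_0(1+a)^{-1/4}
\end{equation}
with an absolute constant $C_0$.

If $a\le1/2$, then $h_D\ge2/5$ and the claim is clear. If $a>1/2$, a period splits into four intervals, on each of which $|h_D'|\ge a/2$ or $|h_D''|\ge a/2$. We use the sublevel set estimate \cite{CCW}: if $|h^{(k)}|\ge a$ on an interval, then the set $\{|h|\le\tau\}$ has measure at most $C_k(\tau/a)^{1/k}$ there. So $\{|h_D|\le\tau\}$ has measure at most $C(\tau/a)^{1/2}$ in a period, and \eqref{sub} follows.

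\textbf{Step 3: Separation.} Keep only the terms $n\le k$ in $b$. Let $X^k$ and $Y^k$ be the solutions for this Lipschitz field with initial values $0$ and $\ell_k$. For $0\le n\le k$ set
\[
c_n=\ell_n^{-1}(X^k-W)_{\ell_n,\ell_n},\qquad D_n=\ell_n^{-1}(Y^k-X^k)_{\ell_n,\ell_n},
\]
so that $D_k=1$. Both variables are measurable for the $\sigma$-algebra $\mathcal G_n$ generated by $W$ on $[0,\ell_n/2]^2$.

Fix $n\ge1$, and let $\xi=W_{\ell_n,\ell_n}/\ell_n$ and $w(z)=W_{\ell_nz}/\ell_n-\xi$. For $z\in S$ we have $X^k_{\ell_nz}/\ell_n=u^{\xi+c_n}(z)$ and $Y^k_{\ell_nz}/\ell_n=u^{\xi+c_n+D_n}(z)$. Hence
\[
D_{n-1}=\tfrac14\,D_n\,h_{D_n}(\xi+c_n).
\]

The process $w$ is independent of $(\mathcal G_n,\xi)$, and its law does not depend on $n$. Given $\mathcal G_n$, the variable $\xi$ is Gaussian with variance $3/4$. So the conditional density of $\xi+c_n$ modulo $2\pi$ is bounded by an absolute constant. By \eqref{sub}, there is an absolute constant $C_1$ such that
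\[
\E\big[|D_{n-1}|^{-1/4}\,\big|\,\mathcal G_n\big]\le C_1|D_n|^{-1/4}\,\E\big[(1+a)^{-1/4}\,\big|\,\mathcal G_n\big].
\]

If $|D_n|\le1$ and $\sup|w|\le1$, then $|\bar w|\ge1/2$ and $a\ge M/3$. Choose $\delta$ small and $M$ large so that $\Pb(\sup|w|>1)+(M/3)^{-1/4}\le1/(2C_1)$. Treating $|D_n|\le1$ and $|D_n|>1$ separately, we get
\[
\E|D_{n-1}|^{-1/4}\le\tfrac12\,\E|D_n|^{-1/4}+C_1 .
\]
By induction, $\E|Y^k_{1,1}-X^k_{1,1}|^{-1/4}=\E|D_0|^{-1/4}\le1+2C_1$ for every $k$.

\textbf{Step 4: The limit.} Since $\|b(z)\|_\infty$ is integrable, the laws of $(W,X^k,Y^k)$ are tight. Let $(W,X,Y)$ be a limit in law along a subsequence. By dominated convergence, $X$ and $Y$ both solve \eqref{SDE} with $x=0$.

For each $k$, the increments of $W$ in $[s,1]\times[t,1]$ are independent of $(W,X^k,Y^k)$ restricted to $R_{(s,1)}\cup R_{(1,t)}$. Independence passes to the limit, so $W$ is a Brownian sheet for the filtration generated by $(W,X,Y)$. By Fatou's lemma, $\E|Y_{1,1}-X_{1,1}|^{-1/4}<\infty$. Thus $X_{1,1}\neq Y_{1,1}$ a.s.
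\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $\alpha\in(-1,0]$ and $\lambda_j=2^{j^3}$. Put
\[
b(y)=(0,f(y_1),0,\dots,0),\qquad f(y_1)=\sum_{j\ge1}j^{-2}\lambda_j^{-\alpha}\cos(\lambda_jy_1).
\]
Then $b\in C^\alpha$ if $\alpha<0$, and $b$ is bounded and continuous if $\alpha=0$. The first component of $X^{n,x}$ is $x_1+W^{(1)}$. Letting $n\to\infty$, we see that the second component of $X^x_{1,1}$ is $2\pi$-periodic in $x_1$. Its Fourier coefficient at $\lambda_j$ is
\[
\tfrac12\,j^{-2}\lambda_j^{-\alpha}\mu(\lambda_j),\qquad\text{where }\mu(\lambda)=\int_{\T^2}e^{i\lambda W^{(1)}_z}\dd z .
\]

For $\lambda\ge2$ we have $\E\mu(\lambda)=\int_{\T^2}e^{-\lambda^2st/2}\dd s\dd t\ge c\lambda^{-2}\log\lambda$. The variance of $W^{(1)}_z-W^{(1)}_{z'}$ is at least $|s-s'|(t\wedge t')+|t-t'|(s\wedge s')$. Hence
\[
\E|\mu(\lambda)|^2\le4\Big(\int_0^1\min\Big(1,\frac2{\lambda^2t}\Big)\dd t\Big)^2\le C(\lambda^{-2}\log\lambda)^2 .
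\]
By the Paley--Zygmund inequality, $\Pb(|\mu(\lambda)|\ge c'\lambda^{-2}\log\lambda)\ge c'$ for some $c'>0$.

So, with probability at least $c'$, the Fourier coefficient has modulus at least $c''j\lambda_j^{-2-\alpha}$ for infinitely many $j$. This is impossible for a function in $C^{2+\alpha}_{loc}$ when $\alpha<0$, and for a function in $W^{2,1}_{loc}$ when $\alpha=0$.
\end{proof}

\section{Proof of preliminary results}\label{sec:prelim}

\begin{proof}[Proof of Lemma \ref{line}]
Let $I=[s_0,s_1]$ and $U(s,\cdot)=\int_s^{s_1}P_{t(r-s)}g(r,\cdot)\dd r$. Then $U(s_1,\cdot)=0$ and $\partial_sU+\frac t2\Delta U=-g$ for a.e. $s$. It\^o's formula gives
\begin{equation}\label{IT}
\int_Ig(s,X_{s,t})\dd s=U(s_0,X_{s_0,t})+\int_I\nabla U(s,X_{s,t})\,\big(\mathrm d_sW_{s,t}+\mathrm d_s\theta_{s,t}\big).
\end{equation}
By \eqref{heat} and the Cauchy--Schwarz inequality, $|U(s_0,\cdot)|\lesssim t^{\beta/2}|I|^{(1+\beta)/2}\|\psi\|_{L^2(I)}$. Also
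\[
|\nabla U(s,\cdot)|\lesssim t^{(\beta-1)/2}H(s),\qquad H(s)=\int_s^{s_1}(r-s)^{(\beta-1)/2}\psi(r)\dd r .
\]
Young's convolution inequality gives $\|H\|_{L^2(I)}\lesssim|I|^{(1+\beta)/2}\|\psi\|_{L^2(I)}$.

The quadratic variation of the stochastic integral is $\lesssim t^\beta\|H\|^2_{L^2(I)}$. We use the Burkholder--Davis--Gundy inequality for continuous martingales, whose constant is $O(\sqrt m)$. It shows that $U(s_0,X_{s_0,t})$ and the stochastic integral together are $\lesssim Z\,t^{\beta/2}|I|^{(1+\beta)/2}\|\psi\|_{L^2(I)}$.

For the integral against $\theta$, the Cauchy--Schwarz inequality gives \eqref{lineE}. If $\beta>-1+2/q$, H\"older's inequality gives $\sup_IH\lesssim|I|^{(1+\beta)/2-1/q}\|\psi\|_{L^q(I)}$, and \eqref{lineV} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We distinguish case (a), where $X$ has finite energy, and case (b), where $\kappa>0$. Let $\Omega_L=\{\cE(\theta)\le L\}$ in case (a) and $\Omega_L=\{\var\theta\le L\}$ in case (b). Write $\|Y\|_{m,L}=\|Y1_{\Omega_L}\|_m$. Put
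\[
c^n=P_{4^{-n}}c,\qquad A^n(s,t)=\int_0^tc^n(s,u,X_{s,u})\dd u .
\]

\textbf{Step 1: The fields $A$ and $B$.} Choose $\beta<\alpha$, with $\beta>-1$ in case (a) and $\beta>-1+2/q$ in case (b). By \eqref{heat}, $|c^{n+1}-c^n|_\beta\lesssim2^{-n(\alpha-\beta)}$. Apply Lemma \ref{line} in the variable $t$. We use \eqref{lineE} on short pieces in case (a), and \eqref{lineV} in case (b). This gives
\[
\|A^{n+1}(s,t)-A^n(s,t)\|_{2,L}\le C_L2^{-n(\alpha-\beta)}\rho_1(s)\times
\begin{cases}s^{\beta/2}&\text{in case (a)},\\ s^{(\beta-1)/2}&\text{in case (b)}.\end{cases}
\]
In both cases the right-hand side is integrable in $s$, by H\"older's inequality. So $A^n(s,t)$ converges a.s. for each $s>0$ and $t$. For each $t$, it also converges a.s. in $L^1(\mathrm ds)$.

Let $A$ be the limit, set to $0$ where it does not exist. Definition \ref{def:sol} gives $\theta(\cdot,t)=\int_0^\cdot A(r,t)\dd r$. We define $B$ symmetrically. By Fatou's lemma, the moment bounds that Lemma \ref{line} gives for $g=c^n$, $\beta=\alpha$ and $\psi\le\rho$ pass to $A$ and $B$.

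\textbf{Step 2: Proof of \eqref{size} in case (a).} Define
\[
\Phi(r)=\sqrt m+\sup_{0<s\le r,\ J\text{ short}}\Big\|\Big(\frac1s\int_J|B(s,u)|^2\dd u\Big)^{1/2}\Big\|_{m,L},\qquad\Psi(r)=\|\rho_1\Phi\|_{L^q(0,r)}.
\]
The function $\Phi$ is nondecreasing and at most $\sqrt m+\sqrt L$. Apply \eqref{lineE} on the short pieces of $[0,t]$ and use \eqref{holder}. This gives
\[
\|A(s,t)\|_{m,L}\lesssim s^{\alpha/2}t^{1/2}\rho_1(s)\,\Phi(s).
\]
By Minkowski's inequality and \eqref{holder}, for short $I\subset[0,r]$,
\[
\Big\|\Big(\frac1t\int_I|A(s,t)|^2\dd s\Big)^{1/2}\Big\|_{m,L}\lesssim\|s^{\alpha/2}\rho_1\Phi\|_{L^2(I)}\lesssim\Psi(r).
\]
The same argument in the other direction now gives
\[
\|B(s,t)\|_{m,L}\lesssim t^{\alpha/2}s^{1/2}\rho_2(t)\big(\sqrt m+\Psi(s)\big),
\]
and then $\Phi(r)\lesssim\sqrt m+\Psi(r)$. Thus $\Phi(r)^q\le Cm^{q/2}+C\int_0^r\rho_1^q\Phi^q$. Gronwall's lemma yields $\Phi(1)\lesssim\sqrt m$, uniformly in $L$. Letting $L\to\infty$ gives \eqref{size}.

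\textbf{Step 3: Proof of \eqref{size} in case (b).} Define
\[
p_1(s,t)=\|\var_{[0,s]}\theta(\cdot,t)\|_{m,L},\qquad p_2(s,t)=\|\var_{[0,t]}\theta(s,\cdot)\|_{m,L}.
\]
Both are at most $L$. The functions $k_i(s)=s^{(\alpha-1)/2}\rho_i(s)$ are integrable because $\kappa>0$. By \eqref{lineV},
\begin{equation}\label{Ab}
\|A(s,t)\|_{m,L}\lesssim k_1(s)\big(\sqrt{mst}+p_2(s,t)\big).
\end{equation}
Integrating in $s$ gives $p_1(s,t)\lesssim\sqrt{mst}+\int_0^sk_1(r)p_2(r,t)\dd r$. Insert the symmetric inequality for $p_2$ to get
\[
p_1(s,t)\le C\sqrt{mst}+C\int_0^s\int_0^tk_1(r)k_2(u)\,p_1(r,u)\dd u\dd r .
\]
Since $p_1$ is bounded, iteration gives $p_1\lesssim\sqrt{mst}$ uniformly in $L$. The same holds for $p_2$. Now \eqref{Ab} and its symmetric version give \eqref{size}.

\textbf{Step 4: Admissibility.} The derivation of \eqref{lineA} used only \eqref{size}. Applying \eqref{lineA} in both directions, with $g=c^n$ and $\beta=\alpha$, and letting $n\to\infty$, we obtain \eqref{adm}.

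\textbf{Step 5: The energy.} Let $c$ be regular. Then $A(s,t)=\int_0^tc(s,u,X_{s,u})\dd u$ is continuous in $t$. By \eqref{adm} and \eqref{holder}, $\|A(s,J)\|_q\lesssim s^{\alpha/2}|J|^{1/2}\|\rho(s,\cdot)\|_{L^q(J)}$. With $J_j=[2^{-j-1},2^{-j}]$, dyadic chaining gives
\[
\|\osc_{J_j}A(s,\cdot)\|_q\lesssim\sum_{k\ge0}\Big(\sum_{J\in\cD_k(J_j)}\|A(s,J)\|_q^q\Big)^{1/q}\lesssim s^{\alpha/2}2^{-j/2}\|\rho(s,\cdot)\|_{L^q(J_j)} .
\]
Let $A^*(s)=\sup_tt^{-1/2}|A(s,t)|$. Then $A^*(s)\lesssim\sup_j2^{j/2}\osc_{J_j}A(s,\cdot)$. Bounding the $q$-th power of this supremum by the sum over $j$, we get $\|A^*(s)\|_q\lesssim s^{\alpha/2}\rho_1(s)$.

By \eqref{holder}, the first term of $\cE(\theta)$ is $\lesssim\|s^{-\alpha/2}A^*\|^2_{L^q(\T)}$. Its moment of order $q/2$ is therefore $\lesssim\int\rho_1^q$. The second term is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $f$ is scalar and $|f|_\beta=1$. Write $R=I\times J$ and $\delta=\frac12+\frac\beta4\in(0,\frac12)$. We must show that the integral has $L^m$ norm $\lesssim m\,\Theta$, where
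\[
\Theta=(s_0t_0)^{\delta-1/2}|I|^\delta|J|^\delta\|\rho\|_{L^2(R)} .
\]

Let $U(s,t,\cdot)=\int_t^{t_1}P_{s(u-t)}f(s,u,\cdot)\dd u$. All its space derivatives are bounded by multiples of $\rho_1(s)$, which justifies the uses of Fubini's theorem below. Apply \eqref{IT} in the variable $t$ and integrate over $s\in I$. This gives $\int_Rf(z,X_z)\dd z=T_1+T_2+T_3$, where
\begin{align*}
T_1&=\int_IU(s,t_0,X_{s,t_0})\dd s,\\
T_2&=\int_I\Big(\int_J\nabla U(s,t,X_{s,t})\cdot\mathrm d_tW_{s,t}\Big)\dd s,\\
T_3&=\int_J\int_I\nabla U(s,t,X_{s,t})\cdot B(s,t)\dd s\dd t .
\end{align*}
We estimate each term by \eqref{lineA} in the variable $s$, with the exponent $\beta/2=2\delta-1\in(-1,0)$. By \eqref{heat}, for $k=0,1$,
\begin{equation}\label{Ubound}
\|\nabla^kU(s,t,\cdot)\|_{C^{\beta/2}}\lesssim\int_t^{t_1}\big(s(u-t)\big)^{\delta-(1+k)/2}\rho(s,u)\dd u .
\end{equation}

\emph{The term $T_1$.} By \eqref{lineA}, \eqref{Ubound}, Minkowski's inequality and the Cauchy--Schwarz inequality,
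\[
\|T_1\|_m\lesssim\sqrt m\,(s_0t_0)^{\delta-1/2}|I|^\delta\int_J(u-t_0)^{\delta-1/2}\|\rho(\cdot,u)\|_{L^2(I)}\dd u\lesssim\sqrt m\,\Theta .
\]

For the other two terms, let $I'\subset I$ be an interval and set
\[
G(I',t)=\int_{I'}\nabla U(s,t,X_{s,t})\dd s,\qquad h(I',t)=\int_t^{t_1}(u-t)^{\delta-1}\|\rho(\cdot,u)\|_{L^2(I')}\dd u .
\]
By \eqref{lineA} and \eqref{Ubound},
\begin{equation}\label{G}
\|G(I',t)\|_m\lesssim\sqrt m\,s_0^{\delta-1}t_0^{\delta-1/2}|I'|^\delta\,h(I',t).
\end{equation}
The inequalities of Minkowski and Young give
\begin{equation}\label{h}
\sum_{I'\in\cD_k(I)}h(I',t)^2\le h(I,t)^2,\qquad\|h(I,\cdot)\|_{L^2(J)}\lesssim|J|^\delta\|\rho\|_{L^2(R)}.
\end{equation}

\emph{The term $T_2$.} This is the terminal value of a continuous $(\F_{1,t})_t$-martingale. Its quadratic variation is
\[
\int_J\int_I\int_I(s\wedge s')\,\nabla U(s,t,X_{s,t})\cdot\nabla U(s',t,X_{s',t})\dd s\dd s'\dd t .
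\]
Since $s\wedge s'=\int_0^{s_1}1_{r\le s}1_{r\le s'}\dd r$, this equals $\int_J\int_0^{s_1}|G(I\cap[r,1],t)|^2\dd r\dd t$. The Burkholder--Davis--Gundy inequality, \eqref{G} and \eqref{h} give
\[
\|T_2\|_m\lesssim m\,s_1^{1/2}s_0^{\delta-1}t_0^{\delta-1/2}|I|^\delta\|h(I,\cdot)\|_{L^2(J)}\lesssim m\,\Theta .
\]

\emph{The term $T_3$.} Fix $t$. By \eqref{adm}, $B(\cdot,t)$ is continuous in $L^m$. Approximate it by its values at the left endpoints of the intervals of $\cD_k(I)$, and telescope in $k$. Denoting by $I'_-$ and $I'_+$ the left and right halves of $I'$, we get, in $L^m$,
\[
\int_I\nabla U\cdot B\dd s=G(I,t)\cdot B(s_0,t)+\sum_{k\ge0}\sum_{I'\in\cD_k(I)}G(I'_+,t)\cdot B(I'_-,t).
\]
By \eqref{size}, \eqref{adm} and \eqref{holder}, both $\|B(s_0,t)\|_{2m}$ and $(\sum_{I'}\|B(I'_-,t)\|_{2m}^2)^{1/2}$ are $\lesssim\sqrt m\,t^{\alpha/2}s_0^{1/2}\rho_2(t)$. Apply the Cauchy--Schwarz inequality on $\Omega$ and in $I'$, and use \eqref{G} and \eqref{h}. We obtain
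\[
\Big\|\int_I\nabla U\cdot B\dd s\Big\|_m\lesssim m\,(s_0t_0)^{\delta-1/2}\sum_{k\ge0}(2^{-k}|I|)^\delta\,h(I,t)\,t^{\alpha/2}\rho_2(t).
\]
By \eqref{holder}, $\|t^{\alpha/2}\rho_2\|_{L^2(J)}\lesssim1$. Integrating over $J$ and using \eqref{h} gives $\|T_3\|_m\lesssim m\,\Theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{keyH}]
Let $w_i(I)=\int_I\rho_i^q$. For $R=I\times J$ we have
\[
\|\rho\|_{L^2(R)}\le|R|^{1/2-1/q}\big(w_1(I)w_2(J)\big)^{1/(2q)}.
\]
If $I$ and $J$ are short, Proposition \ref{key} with $\beta=\beta_0$ therefore gives
\[
\|\I(f,X)(R)\|_m\lesssim m|f|_{\beta_0}\,s_0^{2\ve}\Big(\frac{|I|}{s_0}\Big)^\sigma w_1(I)^{\frac1{2q}}\;t_0^{2\ve}\Big(\frac{|J|}{t_0}\Big)^\sigma w_2(J)^{\frac1{2q}} .
\]
Here $s_0^{2\ve}(|I|/s_0)^\sigma\lesssim(s_1^{2\ve/\sigma}-s_0^{2\ve/\sigma})^\sigma$. The latter quantities are geometrically summable over the short pieces of any interval. Since $\sigma+\frac1{2q}=\frac12+\ve$, we get for every rectangle
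\[
\|\I(f,X)(R)\|_m\lesssim m|f|_{\beta_0}\la R\ra^{1/2+\ve}.
\]

Let $M_{kl}$ be the maximum of $|\I(f,X)(R)|$ over the $2^{k+l}$ dyadic rectangles of level $(k,l)$ in the coordinates $(\omega_1,\omega_2)$. Any rectangle is a union of dyadic ones, with at most four of each level. Hence $[\I(f,X)]\lesssim\sum_{k,l}2^{\gamma(k+l)}M_{kl}$. For $m\ge4/\ve$,
\[
2^{\gamma(k+l)}\|M_{kl}\|_m\lesssim m|f|_{\beta_0}2^{-\ve(k+l)/4}.
\]
This proves \eqref{H1} for large $m$, and hence for all $m$.

For \eqref{H2}, let $r=\|X-X'\|_{L^{2m}(\Omega;\cH)}$. By \eqref{H1} we may assume $0<r<1$. Put $g=P_{r^2}f$. By \eqref{heat},
\[
|f-g|_{\beta_0}\lesssim r^\eta|f|_{\alpha-1},\qquad|\nabla g|_{\beta_0}\lesssim r^{\eta-1}|f|_{\alpha-1}.
\]
We estimate $\I(f-g,X)$ and $\I(f-g,X')$ by \eqref{H1}. For the rest, write $\I(g,X)-\I(g,X')=\int_{R_\cdot}V(X-X')$ with $V=\int_0^1\nabla g(\tau X+(1-\tau)X')\dd\tau$. By Lemma \ref{youngH}(1) and \eqref{H1}, its norm is $\lesssim_mr^{\eta-1}|f|_{\alpha-1}\,r$.
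\end{proof}

\appendix
\section{Some auxiliary results}\label{app}

Both lemmas below are deterministic and rest on the same expansion. Let $G(z,y)$ be Borel, continuous in $y$, and bounded by an integrable function of $z$ locally uniformly in $y$. Put $G_R(y)=\int_RG(z,y)\dd z$.

Let $v$ be continuous on $R$, and let $z_{R'}$ denote the lower left corner of a rectangle $R'$. Set $\Gamma_{kl}=\sum_{R'\in\cD_{kl}(R)}G_{R'}(v(z_{R'}))$. By dominated convergence, $\Gamma_{kk}\to\int_RG(z,v_z)\dd z$. Hence
\begin{equation}\label{expand}
\begin{aligned}
\int_RG(z,v_z)\dd z={}&\Gamma_{00}+\sum_k(\Gamma_{k+1,0}-\Gamma_{k0})+\sum_l(\Gamma_{0,l+1}-\Gamma_{0l})\\
&+\sum_{k,l}(\Gamma_{k+1,l+1}-\Gamma_{k+1,l}-\Gamma_{k,l+1}+\Gamma_{kl}),
\end{aligned}
\end{equation}
provided the series converge absolutely. The terms have the following structure.
\begin{itemize}
\item In the first series, each cell of $\cD_{k0}(R)$ contributes a first difference of $G_{R'}$, where $R'$ is its right half. The difference is taken between the values of $v$ at the two lower corners of the left half. The second series is symmetric.
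\item In the double series, each cell of $\cD_{kl}(R)$ contributes a second difference of $G_{R'}$, where $R'$ is its upper right quarter. The difference is taken at the values of $v$ at the four corners of the lower left quarter $R''$.
\end{itemize}

\begin{lemma}\label{youngL2}
Let $\nu>0$ and let $N_Q$ be given by \eqref{NQ}. Let $1=\sigma_0>\sigma_1>\cdots\to0$, and put $I_i=[\sigma_{i+1},\sigma_i]$, $Q_{ij}=I_i\times I_j$ and
\[
\|v\|_*=\sup_{i,j}2^{(i+j)/8}N_{Q_{ij}}(v).
\]
Every continuous $v$ vanishing on the axes satisfies $\sup|v|\le C_\nu\|v\|_*$. Moreover, there is $\delta_0=\delta_0(\nu)>0$ with the following property. Let $V$ be an integrable matrix field such that $F=\int_{R_\cdot}V$ satisfies $N_{Q_{ij}}(F)\le\delta_0$ for all $i,j$. If $v=\varphi+\int_{R_\cdot}Vv$ and $\|v\|_*<\infty$, then $\|v\|_*\le2\|\varphi\|_*$.
\end{lemma}

\begin{proof}
Fix $Q=Q_{ij}$ and let
\[
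M=\sum_{i'\ge i,\,j'\ge j}N_{Q_{i'j'}}(v)\lesssim2^{-(i+j)/8}\|v\|_* .
\]
For $t\in I_j$, the interval $[0,t]$ is the union of the $I_{j'}$ with $j'>j$ and of dyadic subintervals of $I_j$, at most one of each level. Since $v(I,t)=v(I\times[0,t])$, it follows that
\[
\Big(\sum_{I\in\cD_k(I_i)}|v(I,t)|^2\Big)^{1/2}\lesssim M\qquad\text{for all }k,
\]
and symmetrically. Decomposing both sides of $R_z$ in this way gives $|v|\lesssim M$ on $Q$, which proves the first claim. Also $(\sum_{R\in\cD_{kl}(Q)}|v(R)|^2)^{1/2}\le M$.

Let $R\in\cD_{kl}(Q)$ and use \eqref{expand} with $G(z,y)=V(z)y$. The Cauchy--Schwarz inequality in each term gives
\[
\Big|\int_RVv\Big|\lesssim M\sum_{k',l'\ge0}\Big(\sum_{R'\in\cD_{k'l'}(R)}|F(R')|^2\Big)^{1/2}.
\]
The $\ell^2$ norm of the right-hand side over $R\in\cD_{kl}(Q)$ is $\lesssim M\,N_Q(F)\,2^{-\nu(k+l)}$. Thus $\|v\|_*\le\|\varphi\|_*+C\delta_0\|v\|_*$, and we take $\delta_0=1/(2C)$.
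\end{proof}

\begin{lemma}\label{youngH}
Let $\gamma\in(\frac12,1)$, and let $\omega_1,\omega_2$ and $\cH$ be as in Section \ref{sec:basic}. Let $v\in\cH$ take values in a convex set containing $0$. Assume that $G(z,0)=0$ and that, on this set, for all rectangles $R$,
\[
|\nabla G_R(y)|\le K\la R\ra^\gamma,\qquad|\nabla G_R(y)-\nabla G_R(y')|\le K'\la R\ra^\gamma|y-y'|^{1/2}.
\]
If $G$ is linear in $y$, put $\bar K=K$. Otherwise assume that $v$ is $L$-Lipschitz in each of the coordinates $\omega_1,\omega_2$, and put $\bar K=K+K'L^{1/2}$. Let $u_z=\int_{R_z}G(\zeta,v_\zeta)\dd\zeta$. Then, with constants depending only on $\gamma$:
\begin{enumerate}
\item $\|u\|_\cH\le C\bar K\|v\|_\cH$;
\item if $v=\varphi+u$, then $\|v\|_\cH\le C\exp\big(C\bar K^{1/(2\gamma)}\big)\|\varphi\|_\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the coordinates $(\omega_1,\omega_2)$, so lengths and dyadic partitions refer to these. Let $\lambda\ge1$. For a rectangle $R$ with upper right corner $(s,t)$, put $e_R=e^{\lambda(s+t)}$. Define
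\[
[v]_\lambda=\sup\frac{|v(R)|}{e_R\la R\ra^\gamma},\qquad M=|v(0,0)|+\lambda^{-2\gamma}[v]_\lambda ,
\]
where the supremum is over rectangles with sides at most $1/\lambda$.

Fix such a rectangle $R$. Tile the region below and to the left of $R$ by rectangles with sides at most $1/\lambda$, and sum the geometric series of weights. This gives, on $R$,
\[
|v|\lesssim e_RM,\qquad|v(I',t)|\lesssim e_RM(\lambda\la I'\ra)^\gamma,\qquad|v(R')|\lesssim e_RM(\lambda^2\la R'\ra)^\gamma ,
\]
and symmetrically for vertical increments. In \eqref{expand} we therefore have $|\Gamma_{00}|\lesssim K\la R\ra^\gamma e_RM$. The $k$-th term of either single series is $\lesssim K\la R\ra^\gamma e_RM\,2^{k(1-2\gamma)}$.

For the double series, let $d_1$ and $d_2$ be the largest increments of $v$ along the horizontal and the vertical sides of $R''$. Interpolate bilinearly between the four corner values, and apply the fundamental theorem of calculus in either variable. This bounds the second difference of $G_{R'}$ by
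\[
\la R'\ra^\gamma\Big(K|v(R'')|+K'\min\big(d_1d_2^{1/2},d_2d_1^{1/2}\big)\Big)\le\la R'\ra^\gamma\big(K|v(R'')|+K'(d_1d_2)^{3/4}\big).
\]
The last term is absent if $G$ is linear. Otherwise we use
\[
(d_1d_2)^{1/2}\lesssim e_RM\,2^{-\gamma(k+l)/2},\qquad(d_1d_2)^{1/4}\le L^{1/2}2^{-(k+l)/4}.
\]
So the term of index $(k,l)$ is
\[
\lesssim\la R\ra^\gamma e_RM\big(K\,2^{(k+l)(1-2\gamma)}+K'L^{1/2}\,2^{(k+l)(3/4-3\gamma/2)}\big).
\]

All the series converge because $\gamma>1/2$. Hence $[u]_\lambda\le C\bar KM$, and $\lambda=1$ gives (1). If $v=\varphi+u$, then
\[
[v]_\lambda\le[\varphi]+C\bar K\big(|\varphi(0,0)|+\lambda^{-2\gamma}[v]_\lambda\big).
\]
Choose $\lambda^{2\gamma}=1+2C\bar K$ to absorb the last term. Since $[v]\lesssim\lambda^2e^{2\lambda}[v]_\lambda$, this proves (2).
\end{proof}

\end{document}
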